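# Finite-Action Excitations of the Gauged Non-Abelian Vortex

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the $U(1)\times SU(N)_l\times SU(N)_r$ theory with a bifundamental scalar, the coefficient of the $\mathbb{CP}^{N-1}$ action on a non-Abelian vortex is known to diverge as a non-integer power of an infrared cutoff. The orientational excitations are treated here with no cutoff and no derivative expansion. At tree level the divergent coefficient is replaced by a finite function of worldsheet momentum, whose infrared behavior is found with its exact normalization. In the full nonlinear theory, every rational map from the worldsheet to $\mathbb{CP}^{N-1}$ is shown to be the orientation of a smooth Euclidean solution. For degree $d$ its action above the straight vortex is exactly $8\pi^2d/g_l^2$, for all couplings, and all $2Nd$ moduli of the map are normalizable. More generally, solutions of action $8\pi^2(k_l/g_l^2+k_r/g_r^2)$ are constructed for all integers $k_l,k_r\ge0$.

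## 1 Introduction

A vortex in a color-flavor locked vacuum carries an internal orientation $B\in\mathbb{CP}^{N-1}$, which fluctuates according to a two-dimensional sigma model [1]. If the flavor group is gauged as well, some gauge bosons remain massless in the bulk. They couple to $B$ and acquire Aharonov–Bohm phases around the vortex [2, 3].

This coupled $4D$–$2D$ system was analyzed by Bolognesi, Chatterjee, Evslin, Konishi, Ohashi and Seveso [4], building on [5]. They solved Gauss's equations for a slowly varying orientation and obtained, for small $B$,

$$S_{\rm eff}=8\,\mathcal I\int d^2w\,|\partial_\alpha B|^2,\qquad \mathcal I\sim R^{2\zeta_r}\ \text{ or }\ R^{2\zeta_l},\qquad \zeta_{l,r}=\frac{g_{l,r}^2}{g_l^2+g_r^2}.\tag{1.1}$$

Here $R$ is a transverse cutoff, and the two powers belong to the two lowest partial waves. For $g_r=0$ the coefficient is finite, $\mathcal I=\pi/2g_l^2$. They concluded that for $g_r\ne0$ the orientation cannot be excited at finite cost.

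Equation (1.1) holds only for wavelengths much longer than $R$, and its normalization contains a free constant. It therefore does not describe an excitation of given size in infinite space. The aim of this paper is to describe such excitations. There are three results.

1. The gauge-invariant tree-level propagator of the orientation defines a finite $\mathcal I(p)$. Its small-$p$ form is computed with no free constant (Theorem 1).
2. The nonlinear field equations have smooth finite-action solutions whose orientation wraps $\mathbb{CP}^{N-1}$ any number of times. Their action equals that of the instantons of the *ungauged* sigma model, for every $g_r$. They belong to a larger family with two instanton numbers (Theorem 2).
3. Every modulus of the wrapping map is normalizable, including those that are not normalizable in the ungauged sigma model (Theorem 3).

Several earlier works are close to these questions. Xu and Chen [6] proved existence and decay for the static vortex of [4]. For $g_r=0$, first-order equations for instantons inside a vortex were found by Hanany and Tong [7]. Eto et al. [8] parametrized their solutions by holomorphic data, assuming that the remaining nonlinear equation can be solved. With both groups gauged, the vortex has been studied as a supersymmetric surface defect [9], and Gorsky et al. [10] interpreted its partition function in terms of fractionalized instantons. For an infinitely thin, singular defect, fractional instantons and their relation to parabolic bundles are classical [11, 12]. To our knowledge, smooth solutions on the dynamical gauged vortex have not been constructed before.

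The existence theorem for quiver vortex equations in [13] requires a compact manifold. We use instead the exhaustion method developed for Hermitian–Einstein metrics by Donaldson [14] and by Bando and Ni–Ren [15]. The new steps are an approximate solution that is exact along the distant part of the vortex, and the estimates that make the action finite.

Section 2 fixes the model. Section 3 treats small fluctuations. Section 4 derives an exact bound on the action and states the existence theorem, which is proved in Section 5. Section 6 traces the finiteness of the action to the power in (1.1) and proves normalizability. Section 7 discusses the scope of the results. Two technical steps are given in the appendices.

## 2 The model and the straight vortex

### 2.1 Lagrangian and BPS completion

Throughout, $N\ge2$ and $g_0,g_l,g_r,\xi>0$. We work in Euclidean space, with $z=x_1+ix_2=re^{i\theta}$ and $w=x_3+ix_4$. The function $\chi$ is a smooth cutoff, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.

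Absorb the couplings into the gauge fields and include the $U(1)$ field in the left one. Then $A=(A^l,A^r)$ takes values in the space $\mathfrak g$ of Hermitian pairs $X=(X_l,X_r)$ with ${\rm Tr}X_r=0$. With $\hat X_l$ the traceless part of $X_l$, put

$$X\cdot Q=X_lQ-QX_r,\qquad |X|^2=\frac{2}{g_l^2}{\rm Tr}\hat X_l^2+\frac{2}{g_r^2}{\rm Tr}X_r^2+\frac{({\rm Tr}X_l)^2}{N^2g_0^2}.$$

Define $\mathsf m(Q)\in\mathfrak g$ by $\langle\mathsf m(Q),X\rangle={\rm Tr}\,Q^\dagger(X\cdot Q)-\xi\,{\rm Tr}X_l$. The Lagrangian of [4] is

$$\mathcal L=\tfrac14|F_{\mu\nu}|^2+|D_\mu Q|^2+\tfrac12|\mathsf m(Q)|^2,\qquad DQ=dQ-iA\cdot Q.\tag{2.1}$$

Let $\omega=dx_1\wedge dx_2+dx_3\wedge dx_4$, $\eta={\rm Im\,Tr}\,Q^\dagger DQ$ and $\mathcal E=F_{12}+F_{34}+\mathsf m(Q)$. Completing squares as in [7, 8] gives

$$\mathcal L\,d^4x=\mathcal P\,d^4x-\tfrac12\langle F\wedge F\rangle+(\xi\,{\rm Tr}F^l+d\eta)\wedge\omega,\tag{2.2}$$

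$$\mathcal P=\tfrac12|\mathcal E|^2+\tfrac12|F_{13}-F_{24}|^2+\tfrac12|F_{14}+F_{23}|^2+4|D_{\bar z}Q|^2+4|D_{\bar w}Q|^2 .$$

The BPS equations $\mathcal P=0$ are

$$F^{0,2}=0,\qquad \bar DQ=0,\qquad \mathcal E=0.\tag{2.3}$$

### 2.2 The vortex and its orientation

The straight vortex $(A^0,Q^0)$ is the diagonal, $w$-independent solution with $Q^0={\rm diag}(Q_1e^{i\theta},Q_2\mathbf 1_{N-1})$. We use the following known facts [4, 6]. The functions $Q_1/r$ and $Q_2$ are smooth and positive on the plane. Both $Q_1$ and $Q_2$ approach $\sqrt\xi$ exponentially, with exponentially decaying derivatives. Define

$$e^{-\varphi}=\frac{Q_1}{rQ_2},\qquad \kappa=e^{-\varphi(0)}=\frac{Q_1'(0)}{Q_2(0)}.\tag{2.4}$$

Then, for $j\ge2$,

$$(A^l_\theta)_{11}-(A^l_\theta)_{jj}=\zeta_l\,r\varphi',\qquad (A^r_\theta)_{11}-(A^r_\theta)_{jj}=-\zeta_r\,r\varphi',\qquad \Delta\varphi=\tfrac12(g_l^2+g_r^2)(Q_2^2-Q_1^2).\tag{2.5}$$

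The coupling $g_D$ of the unbroken $SU(N)$ satisfies $g_D^2=\zeta_rg_l^2=\zeta_lg_r^2$.

On the vortex core $Q$ has a one-dimensional kernel. We call this line the *orientation*, and write it as the span of $e_1+\sum_{j\ge2}B_je_j$. For a rigidly rotated vortex, $B$ is the usual coordinate on $\mathbb{CP}^{N-1}$.

## 3 Zeromode excitations at finite momentum

### 3.1 The gauge-invariant propagator

Put $A=A^0+a$ and $Q=Q^0+q$. Fix $j\ge2$. In this section $a$ and $q$ denote their $(j,1)$ entries. To first order $B\equiv B_j=-q/Q_2$ at $z=0$. This is not gauge invariant, but

$$J_\alpha=\partial_\alpha B-i\,a^r_\alpha|_{z=0},\qquad\alpha=3,4,$$

is invariant under linearized gauge transformations. We compute its propagator.

For pairs $\phi=(\phi_l,\phi_r)$, and for $\Phi=(\beta,q)$ with $\beta=a_1+ia_2$, use the transverse norms

$$\|\phi\|^2=\int d^2x\Big(\frac{|\phi_l|^2}{g_l^2}+\frac{|\phi_r|^2}{g_r^2}\Big),\qquad\|\Phi\|^2=\|\beta\|^2+\int d^2x\,|q|^2 .$$

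With $D_+=D_1+iD_2$, define

$$d_0\phi=(D_+\phi,\ i\phi\cdot Q^0),\qquad d_1\Phi=D_+q-i\beta\cdot Q^0,\qquad \mathcal M=d_0^\dagger d_0.$$

One has $d_1d_0=0$. In the background Feynman gauge, the gauge-fixing term cancels the mixing of $a_\alpha$ with $\Phi$. Its transverse part combines with $\frac12|\delta(F_{12}+\mathsf m)|^2$ into $\|d_0^\dagger\Phi\|^2$. Different matrix entries then decouple, and at worldsheet momentum $p$

$$S_2=2\sum_\alpha\big(a_\alpha,(p^2+\mathcal M)a_\alpha\big)+\big(\Phi,(p^2+d_0d_0^\dagger+d_1^\dagger d_1)\Phi\big).\tag{3.1}$$

The factor 2 counts the conjugate $(1,j)$ entry of the Hermitian field $a_\alpha$.

Only the partial wave $(\phi_l(r)e^{-i\theta},\phi_r(r))$, and the corresponding wave of $\Phi$, contribute to $J_\alpha$. On this wave, by (2.5),

$$\begin{aligned}(\mathcal M\phi)_l&=-\Delta\phi_l+\frac{(1-\zeta_lr\varphi')^2}{r^2}\phi_l+g_l^2\Big(\frac{Q_1^2+Q_2^2}{2}\phi_l-Q_1Q_2\phi_r\Big),\\(\mathcal M\phi)_r&=-\Delta\phi_r+\zeta_r^2\varphi'^2\phi_r+g_r^2\Big(\frac{Q_1^2+Q_2^2}{2}\phi_r-Q_1Q_2\phi_l\Big).\end{aligned}\tag{3.2}$$

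This is the Gauss operator of [4], where its growing zero-energy solution was found:

$$\psi=(\kappa e^{\varphi})^{\zeta_r}\,(Q_1/Q_2,\ 1),\qquad \mathcal M\psi=0,\qquad\psi_r(0)=1.\tag{3.3}$$

The space of $\Phi$ splits into three orthogonal parts.

* **The closure of the range of $d_0$.** Here $d_0\mathcal M^{-1/2}$ is a unitary equivalence between $\mathcal M$ and $d_0d_0^\dagger$, and $B(d_0\phi)=i\phi_r(0)$.
* **The range of $d_1^\dagger$.** Here the spectrum has a gap, because $d_1d_1^\dagger=D_+D_+^\dagger+g_l^2Q_1^2+g_r^2Q_2^2$.
* **Normalizable zeromodes**, $d_0^\dagger\Phi=d_1\Phi=0$. There are none in this wave.

To prove the last statement, set $\phi_l=r^{-1}e^{\zeta_l\varphi}\int_0^re^{-\zeta_l\varphi}\beta_l\,r'dr'$ and $\phi_r=(Q_1\phi_l+iq)/Q_2$. Then $d_1\Phi=0$ gives $\Phi=d_0\phi$. Since $r^{-1}e^{\zeta_l\varphi}\sim r^{-\zeta_r}$ with $\zeta_r>0$, Hardy's inequality shows that $\phi/r$ is square integrable at infinity. Hence $\|\Phi\|^2=\lim_{R\to\infty}\big(\Phi,d_0(\chi(r/R)\phi)\big)=0$.

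Let $d\rho(\lambda)$ be the spectral measure of $\mathcal M$ associated with the functional $\phi\mapsto\phi_r(0)$. Apart from the gapped modes, (3.1) gives

$$\langle J_\alpha\bar J_\beta\rangle=\int\frac{d\rho(\lambda)}{p^2+\lambda}\Big(\frac{p_\alpha p_\beta}{\lambda}+\frac{\delta_{\alpha\beta}}2\Big).$$

Thus, up to contact terms and terms analytic at $p=0$,

$$\langle J_\alpha\bar J_\beta\rangle=\Big(p_\alpha p_\beta-\tfrac12p^2\delta_{\alpha\beta}\Big)\Pi(p),\qquad\Pi(p)=\int\frac{d\rho(\lambda)}{\lambda(p^2+\lambda)}.\tag{3.4}$$

The action (1.1) would give the same tensor with $\Pi=1/(8\mathcal Ip^2)$. We therefore define $\mathcal I(p)=1/(8p^2\Pi(p))$.

### 3.2 Infrared behavior

**Theorem 1.** *The function $\mathcal I(p)$ is finite and positive for all $p>0$. As $p\to0$,*

$$\mathcal I(p)=\frac{\pi}{2g_l^2}\,\frac{\Gamma(1+\zeta_r)}{\Gamma(1-\zeta_r)}\Big(\frac{2\kappa}{p}\Big)^{2\zeta_r}\big(1+o(1)\big).\tag{3.5}$$

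*Proof.* Since $\Pi$ is positive and decreasing, it suffices to consider small $p$. Write $\zeta=\zeta_r$ and $G_p=(\mathcal M+p^2)^{-1}(0,g_r^2\delta^2(x))$. Monotone convergence gives $\Pi(p)=\lim_{p'\to0}(G_{p'},G_p)$.

Both centrifugal terms in (3.2) behave as $\zeta^2/r^2$ at infinity, so

$$(\phi,\mathcal M\phi)\ge c\int r\,dr\Big(|\phi'|^2+\frac{|\phi|^2}{1+r^2}+Q_1Q_2|\phi_l-\phi_r|^2\Big).\tag{3.6}$$

Subtract $(0,-\frac{g_r^2}{2\pi}\chi(r)\log r)$ from $G_p$. The remainder solves an equation with a square-integrable source supported in $r\le2$. By (3.6) such a source lies in the domain of $\mathcal M^{-1/2}$, so the remainder converges in the norm (3.6) as $p\to0$. That norm controls $\sup_{r\ge1}|\phi|$. Thus $G_p$ has a limit $G_0$ and is uniformly bounded for $r\ge1$, and $G_{p,l}-G_{p,r}$ is uniformly bounded in $L^2$.

Now use the identity

$$\frac{\phi_l^2}{g_l^2}+\frac{\phi_r^2}{g_r^2}=\frac{(\zeta_r\phi_l+\zeta_l\phi_r)^2}{g_D^2}+\frac{(\phi_l-\phi_r)^2}{g_l^2+g_r^2}$$

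and put $u_p=(1-\chi(r))(\zeta_rG_{p,l}+\zeta_lG_{p,r})$. Then

$$(G_{p'},G_p)=\frac{2\pi}{g_D^2}\int u_{p'}u_p\,r\,dr+O(1).$$

In the equation for $u_p$, the mass terms of (3.2) cancel up to exponentially small coefficients. Hence $\sigma_p=(-\Delta+\zeta^2/r^2+p^2)u_p$ converges to $\sigma_0$ in $L^1(r^{1+\zeta}dr)$. Its Hankel transform $\hat\sigma_p(k)=\int J_\zeta(kr)\sigma_p\,r\,dr$ obeys $|\hat\sigma_p|\le Ck^\zeta$, and

$$\hat\sigma_p(k)=\frac{(k/2)^\zeta}{\Gamma(1+\zeta)}\big(b+o(1)\big)\quad(k,p\to0),\qquad b=\int r^\zeta\sigma_0\,r\,dr .$$

The constant $b$ is fixed by (3.3). The Wronskian $2\pi r\sum_{i=l,r}g_i^{-2}(G_{0,i}\psi_i'-\psi_iG_{0,i}')$ is independent of $r$. It equals 1 at the origin and $2\pi\kappa^\zeta b/g_D^2$ at infinity. So $b=g_D^2/(2\pi\kappa^\zeta)$.

Plancherel's formula and dominated convergence, with $k=p\tau$, now give

$$p^2\Pi=\frac{2\pi}{g_D^2}\int_0^\infty\frac{p^2\,\hat\sigma_0\hat\sigma_p}{k(k^2+p^2)}\,dk+O(p^2)=\frac{2\pi b^2(p/2)^{2\zeta}}{g_D^2\,\Gamma(1+\zeta)^2}\int_0^\infty\frac{\tau^{2\zeta-1}d\tau}{1+\tau^2}\,\big(1+o(1)\big).$$

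The last integral is $\Gamma(1+\zeta)\Gamma(1-\zeta)/2\zeta$. With $g_D^2=\zeta g_l^2$ this yields (3.5). ∎

The cutoff in (1.1) is thus replaced by the wavelength, and $J_\alpha$ scales as an operator of dimension $1+\zeta_r$. As a check, the leading term of (3.5) tends to the ungauged value $\pi/2g_l^2$ when $g_r\to0$. Using $\ker Q^\dagger$ in place of $\ker Q$ exchanges $l$ and $r$ and gives the other power in (1.1).

## 4 Topological charges and holomorphic data

### 4.1 An exact bound on the action

From now on $a$ and $q$ are full matrices. Call a smooth configuration on $\mathbb R^4$ *admissible* if, outside some ball, it is gauge equivalent to $(A^0+a,Q^0+q)$ with $a,q\in W^{1,2}\cap L^\infty$. With $\chi_R=\chi(|x|/R)$, its action above the straight vortex and its charges are

$$S=\lim_{R\to\infty}\int\chi_R\,(\mathcal L-\mathcal L^0)\,d^4x,\qquad k_{l,r}=-\frac1{8\pi^2}\lim_{R\to\infty}\int\chi_R\,{\rm Tr}\,F^{l,r}\wedge F^{l,r}.$$

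We claim that these limits exist, that $k_{l,r}$ are integers, and that

$$S=\int\mathcal P\,d^4x+8\pi^2\Big(\frac{k_l}{g_l^2}+\frac{k_r}{g_r^2}\Big).\tag{4.1}$$

The density $\mathcal P$ is integrable because the background solves (2.3). To handle the surface terms, call a form $\sigma$ *negligible* if $|\sigma|\le\sigma_1+e^{-cr}\sigma_2$ with $\sigma_1\in L^1$ and $\sigma_2\in L^2$. For such a form $\int|d\chi_R||\sigma|\to0$, since the $L^2$ norm of $e^{-cr}$ on $|x|<2R$ is $O(R)$.

The Chern–Simons forms of $A$ relative to $A^0$ are sums of terms $a\wedge F^0$, $a\wedge D^0a$ and $a^3$, all negligible. So $a$ may be cut off at large $|x|$ without changing the integrals of ${\rm Tr}\,F^{l,r}\wedge F^{l,r}$ or ${\rm Tr}F^l\wedge{\rm Tr}F^l$. Since $F^0\wedge F^0=0$, the charges $k_{l,r}$ are then the winding numbers on $S^3$ of the gauge transformation at infinity. The Abelian integral vanishes, because the $U(1)$ part of that transformation extends over the ball.

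For the same reason ${\rm Tr}\,a^l$ extends to a global one-form. The last term of (2.2), minus its background value, is therefore $d\sigma\wedge\omega$, where outside the ball

$$\sigma=\xi\,{\rm Tr}\,a^l+\eta-\eta^0=d\,{\rm Im\,Tr}(Q^{0\dagger}q)+2\,{\rm Im\,Tr}(q^\dagger D^0Q^0)-\langle\mathsf m(Q^0),a\rangle+O\big(|q||D^0q|+|a||q|\big).$$

This is an exact form plus a negligible one, so it contributes nothing. This proves (4.1).

An admissible solution of (2.3) therefore minimizes $S$ at fixed charges. In particular, it solves the second-order field equations.

### 4.2 Holomorphic data

Compactify $\mathbb C^2$ to $\mathbb{CP}^2$ by adding a line $\ell_\infty$. Let $\Sigma$ be the closure of the worldsheet $z=0$, and let $P=\Sigma\cap\ell_\infty$. A *datum* $(E,L)$ consists of

* a rank $N$ holomorphic bundle $E$ on $\mathbb{CP}^2$, with a trivialization $e_1,\dots,e_N$ along $\ell_\infty$;
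* a holomorphic line subbundle $L\subset E|_\Sigma$ with $L_P=\mathbb Ce_1$.

Data of this kind are the framed parabolic bundles of [12]. By Donaldson's theorem [16], the bundles $E$ with $c_2(E)=k$ correspond to framed $SU(N)$ instantons of charge $k$, so they exist for every $k\ge0$.

For trivial $E$, a datum is a rational map

$$B_j(w)=P_j(w)/P_1(w),\qquad j=2,\dots,N,\tag{4.2}$$

with $P_1$ monic of degree $d$, $\deg P_j<d$, and no root common to all $N$ polynomials. Then $\deg L=-d$, and there are $Nd$ complex parameters. Any rational map takes this form after a global rotation.

**Theorem 2.** *For every datum $(E,L)$ there is an admissible solution of (2.3) in which $A^r$ defines the holomorphic bundle $E$, the field $Q$ is invertible for $z\ne0$, and $\ker Q=L$ on $z=0$. Its charges and action are*

$$k_r=c_2(E),\qquad k_l=c_2(E)-\deg L,\qquad S=8\pi^2\Big(\frac{k_l}{g_l^2}+\frac{k_r}{g_r^2}\Big).\tag{4.3}$$

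*If two data give gauge-equivalent solutions, they are isomorphic up to a $U(1)\times U(N-1)$ rotation of the $e_i$. Moreover, (2.3) has admissible solutions for every pair of charges $k_l,k_r\ge0$.*

In particular, the map (4.2) gives a solution with $S=8\pi^2d/g_l^2$. A sigma-model instanton of degree $d$ has action $16\pi\mathcal Id$. The two agree at the ungauged value $\mathcal I=\pi/2g_l^2$.

## 5 Solution of the BPS equations

### 5.1 An approximate solution

Let $E_l$ be the sheaf of sections of $E$ that may have a simple pole along $\Sigma$ with residue in $L$. Let $H_0:E\to E_l$ be the inclusion. If $f_1,\dots,f_N$ is a local holomorphic frame of $E$ with $f_1|_\Sigma\in L$, then $(f_1/z,f_2,\dots,f_N)$ is a frame of $E_l$. Thus $E_l$ is a bundle, and in these frames $H_0={\rm diag}(z,\mathbf 1_{N-1})$.

Choose Hermitian metrics $K_l$ on $E_l$ and $K_r$ on $E$ over $\mathbb C^2$, with $\det K_r=1$. Their Chern connections, together with $H_0$ written in unitary frames, solve the first two equations of (2.3). It remains to solve $\mathcal E=0$.

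Appendix A constructs, outside a ball, a smooth unimodular frame $f$ of $E$ that extends smoothly to $\ell_\infty$ with values $e_i$. In a cone $|z|<\epsilon|w|$ this frame is holomorphic, with $f_1|_\Sigma\in L$. Writing $\bar\partial f=f\gamma$, one has

$$\gamma_{j1}=O(|x|^{-2})\quad(j\ge2),\qquad\text{all other entries }O(|x|^{-3}),\tag{5.1}$$

and each derivative improves these bounds by a factor $|x|^{-1}$.

In the frames $f$ and $(f_1/z,f_2,\dots,f_N)$ take

$$K_r=e^{-2\zeta_r\varphi/N}{\rm diag}(e^{2\zeta_r\varphi},\mathbf 1_{N-1}),\qquad K_l=K_r\,{\rm diag}(Q_1^2/r^2,\ Q_2^2\mathbf 1_{N-1}),\tag{5.2}$$

and extend these metrics smoothly over the ball. Call the resulting fields $(A^K,Q^K)$. For $\gamma=0$ they are the straight vortex, by (2.5). In general, outside the ball, $Q^K=Q^0$ and $A^K=A^0+a$ with

$$(a^r)^{0,1}=iK_r^{1/2}\gamma K_r^{-1/2},\qquad(a^l)^{0,1}=Q^0(a^r)^{0,1}(Q^0)^{-1}.$$

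On the support of $\gamma$, the distances $r$ and $|x|$ are comparable. Conjugation by $K_r^{1/2}$ multiplies the $(j,1)$ entries by $O(r^{-\zeta_r})$ and the $(1,j)$ entries by $O(r^{\zeta_r})$. With $\nu=\min(\zeta_l,\zeta_r)>0$, equation (5.1) therefore gives

$$a=O(|x|^{-2-\nu}),\qquad\partial a=O(|x|^{-3-\nu}),\qquad\mathcal E_0\equiv\mathcal E(A^K,Q^K)=O(|x|^{-3-\nu}).\tag{5.3}$$

In particular $(A^K,Q^K)$ is admissible.

### 5.2 The exact solution

For a $\mathfrak g$-valued field $s$, apply the complexified gauge transformation

$$Q=e^{s_l}Q^Ke^{-s_r},\qquad\bar D=e^s\bar D^Ke^{-s}.$$

It preserves the first two equations of (2.3). Let $\mathcal E(s)$ be the new value of $\mathcal E$.

At any configuration, the variation of $\mathcal E$ under an infinitesimal transformation of this kind obeys

$$\langle\delta\mathcal E,X\rangle=-\langle D_\mu D_\mu s,X\rangle+2\,{\rm Re\,Tr}\,(s\cdot Q)^\dagger(X\cdot Q).\tag{5.4}$$

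Take $X=s$ and integrate along the path $e^{\tau s}$, $0\le\tau\le1$:

$$\langle\mathcal E(s)-\mathcal E_0,s\rangle=-\tfrac12\Delta|s|^2+\int_0^1\Big(|D^{(\tau)}s|^2+2|s\cdot Q^{(\tau)}|^2\Big)d\tau.\tag{5.5}$$

Here $\Delta$ is the four-dimensional Laplacian.

On the ball $|x|\le R$, with $R\ge1$, consider the Dirichlet problems

$$\mathcal E(s)=(1-t)\mathcal E_0,\qquad s|_{|x|=R}=0,\qquad0\le t\le1.\tag{5.6}$$

By (5.5) and Kato's inequality $|D^{(\tau)}s|\ge|d|s||$, a solution satisfies $-\Delta|s|\le t|\mathcal E_0|$ wherever $s\ne0$. A direct computation gives

$$-\Delta(1+|x|^2)^{-(1+\nu)/2}\ge(1-\nu^2)(1+|x|^2)^{-(3+\nu)/2}.$$

Hence (5.3) and the maximum principle imply

$$|s|\le C\,t\,(1+|x|)^{-1-\nu},\tag{5.7}$$

with $C$ independent of $R$.

Appendix B deduces from (5.7) that (5.6) is solvable, with $|D^Ks|$ bounded independently of $R$. By interior elliptic estimates, a subsequence of the $t=1$ solutions converges smoothly on compact sets as $R\to\infty$. The limit solves (2.3) on $\mathbb R^4$ and obeys the same bounds.

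### 5.3 Finiteness of the action

We now show that this solution is admissible. Integrate (5.5) over the ball at $t=1$. The boundary term vanishes, and $\int|\mathcal E_0||s|$ is bounded uniformly in $R$ by (5.3) and (5.7). The quantities $\bar D^{(\tau)}s$ and $s\cdot Q^{(\tau)}$ are the images of $\bar D^Ks$ and $s\cdot Q^K$ under $e^{\tau s}$, which is bounded with bounded inverse. Passing to the limit,

$$D^Ks\in L^2\cap L^\infty,\qquad s\cdot Q^K\in L^2\cap L^\infty.\tag{5.8}$$

Next, $|F^K|+|D^KQ^K|\le C\big(e^{-cr}+(1+|x|)^{-2-\nu}\big)$. Since $\int d^2w\,(1+|w|)^{-2-2\nu}<\infty$, the bound (5.7) gives

$$\big(|F^K|+|D^KQ^K|\big)\,|s|\in L^2.\tag{5.9}$$

Written out, the equation in (5.6) reads

$$\frac{\sinh({\rm ad}\,s)}{{\rm ad}\,s}\,D^K_\mu D^K_\mu s=t\,\mathcal E_0+O\big(|D^Ks|^2+|F^K||s|+|s\cdot Q^K|\big),\tag{5.10}$$

where the prefactor is at least 1. By (5.8) and (5.9), the covariant divergence of $D^Ks$ is in $L^2$. Its covariant curl $-i[F^K,s]$ is in $L^2$ too. Since $F^K$ is bounded, the Weitzenböck formula gives $D^Ks\in W^{1,2}$.

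Finally, $(A-A^K)^{0,1}=-i(\bar D^Ke^s)e^{-s}$, while

$$|Q-Q^K|\le C|s\cdot Q^K|,\qquad|D^K(Q-Q^K)|\le C\big(|D^Ks|+|s||D^KQ^K|\big).$$

Both differences are therefore in $W^{1,2}\cap L^\infty$. The solution is admissible and has the same charges as $A^K$.

### 5.4 Charges and inequivalence

Near $\ell_\infty$, the frame $f$ identifies $E$ and $E_l$ smoothly with the corresponding bundles of the trivial datum $(\mathcal O^N,\mathcal Oe_1)$. Cut off $a$ as in Section 4.1. By Chern–Weil theory, $-k_r$ and $-k_l$ are the differences in ${\rm ch}_2$ between the two data. The sequence

$$0\to E\to E_l\to L\otimes\mathcal O_\Sigma(1)\to0$$

gives ${\rm ch}_2(E_l)=-c_2(E)+\deg L+\frac12$. The term $\frac12$ cancels against the trivial datum. Together with (4.1), this proves (4.3).

Suppose two solutions are gauge equivalent. Then there is a holomorphic isometry $u:E\to E'$ over $\mathbb C^2$ taking $L$ to $L'$. In the frames $f,f'$, the matrix $K_r^{1/2}uK_r^{-1/2}$ is asymptotically unitary, by (5.7). Hence $u$ and $u^{-1}$ are $O(|x|^{\zeta_r})$. Since $\zeta_r<1$, both extend holomorphically across $\ell_\infty$, where $u$ is a constant matrix.

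On $\ell_\infty$ the $(1,j)$ entries of $u$ vanish because they are $O(r^{-\zeta_r})$. The $(j,1)$ entries vanish because $u$ preserves $L_P$. The off-diagonal blocks of $K_r^{1/2}uK_r^{-1/2}$ are then $O(|x|^{\zeta_r-1})$, so the diagonal blocks of $u|_{\ell_\infty}$ are unitary, as claimed.

It remains to realize all charges. If $k_l\ge k_r\ge0$, choose $E$ with $c_2(E)=k_r$. It is trivial on all lines close to $\ell_\infty$, so after a translation in $z$ it is trivial on $\Sigma$. Take for $L$ a map (4.2) of degree $k_l-k_r$. If $k_r>k_l$, apply this to the theory with $g_l$ and $g_r$ exchanged, and use the equivalence $Q\to Q^T$, $\hat A^l\leftrightarrow-(A^r)^T$, which exchanges the charges. Theorem 2 is proved. ∎

For trivial $E$, the map $B(w)$ can be read from the fields on the worldsheet. By (5.2) and (5.7), the bounded solutions of $D^r_{\bar w}v=0$ on $z=0$ form an $N$-dimensional space. The point $B(w)$ is the line in this space whose value at $w$ is annihilated by $Q$.

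## 6 Origin of the convergence and normalizable moduli

The factor $e^{\zeta_r\varphi}\sim r^{\zeta_r}$ in (5.2) is the one that appears in the growing solution (3.3) and produces the divergence (1.1). A localized change of orientation enters through the $(j,1)$ entries of $\gamma$, which carry the *inverse* factor. Without it, these entries would decay as $|x|^{-2}$, which just fails to be square integrable in four dimensions.

The same factor makes the moduli normalizable. In the ungauged sigma model, any variation of the $1/w$ tail of (4.2), such as a change of size for $d=1$, has a logarithmically divergent norm [17]. Gauging is known to regularize lump moduli in a purely two-dimensional model [18]. Here the regularization is provided by the bulk fields.

**Theorem 3.** *Around the solution associated with a map (4.2) of degree $d$, the variations of the map give $2Nd$ linearly independent real zeromodes that are square integrable on $\mathbb R^4$ and orthogonal to the gauge orbit.*

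*Proof.* Work in the holomorphic gauge, where the metrics of the solution are uniformly equivalent to $K$. A variation $\dot B$ is a holomorphic section $\dot L$ of ${\rm Hom}(L,E/L)$ on $\Sigma$ that vanishes at $P$. Choose a smooth traceless matrix $X$ on $\mathbb C^2$, linear in $\dot B$, with two properties:

* near $z=0$ it is independent of $z$ and induces $\dot L$;
* outside a ball its only nonzero entries are $X_{j1}=\chi(|z|/\epsilon|w|)\dot B_j(w)$.

A partition of unity provides such an $X$. By (5.2),

$$|X|_K=O\big(|w|^{-1}(1+r)^{-\zeta_r}\big),\qquad|\bar\partial X|_K=O(|x|^{-2-\zeta_r}).$$

Far away, $X$ is supported in $r\le2\epsilon|w|$. Thus $X\in L^4$ and $\bar\partial X\in L^2$.

Since $\dot L$ is holomorphic, $\bar\partial X$ preserves $L$. The deformation

$$\Psi=(\delta\bar\partial_l,\ \delta\bar\partial_r,\ \delta H_0)=\big(H_0(\bar\partial X)H_0^{-1},\ \bar\partial X,\ 0\big)$$

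is therefore smooth. It is square integrable and solves the linearization of the first two equations in (2.3).

Complexified gauge transformations give the deformations $\delta_Y=(\bar\partial Y_l,\bar\partial Y_r,H_0Y_r-Y_lH_0)$. For compactly supported $Y$, the Hermitian and anti-Hermitian parts of $Y$ give orthogonal deformations, because $\mathcal E=0$. Hence $\|\delta_Y\|_{L^2}\ge c\|DY\|_{L^2}\ge c'\|Y\|_{L^4}$, by the Kato and Sobolev inequalities.

The projection of $\Psi$ onto the closure of these deformations is thus $\delta_Y$ for some $Y\in L^4$. The remainder $\Psi-\delta_Y$ is orthogonal to all complexified gauge transformations. This orthogonality is the background gauge condition together with $\delta\mathcal E=0$, so the remainder is a normalizable zeromode.

Suppose the remainder vanishes. Then $X-Y_r$ is an entire matrix function whose $K$-norm lies in $L^4$. The average of each entry over a ball of radius $R$ is $O(R^{\zeta_r-1})$, so $X=Y_r$ by the mean value property. Also $Y_l$ is smooth and $H_0X=Y_lH_0$. Hence $X$ preserves $L=\ker H_0$, which means $\dot B=0$. ∎

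## 7 Discussion

The divergence found in [4] is the $p\to0$ limit of (3.5), and it concerns the orientation at infinity along the vortex. It does not forbid finite-action changes of the orientation elsewhere. The orientation can wrap $\mathbb{CP}^{N-1}$ any number of times, and the minimum action for doing so is unchanged by the gauging.

The two elementary sectors $(1,0)$ and $(0,1)$ have actions $\zeta_r\,8\pi^2/g_D^2$ and $\zeta_l\,8\pi^2/g_D^2$. These add up to the action of one instanton of the unbroken group. The fractionalization discussed for thin defects in [10, 11] is thus realized by smooth solutions of a four-dimensional theory.

All the results are classical or at tree level. They do not decide the conjecture of [4] that the orientation remains ordered in the quantum theory, although they supply the propagator and saddle points for a semiclassical study of it. We have also not proved that every admissible solution of (2.3) arises from a datum.

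## Appendix A: The frame at infinity

Since $E$ is trivial on $\ell_\infty$, its determinant is trivial. Cover $\ell_\infty$ by finitely many small open sets of $\mathbb{CP}^2$ carrying unimodular holomorphic frames that extend the $e_i$. Let $y$ be a local equation of $\ell_\infty$, so that $|y|$ is comparable to $|x|^{-1}$.

The transition matrices equal 1 on $\ell_\infty$. Their terms linear in $y$ form a cocycle with values in $\mathfrak{sl}_N\otimes\mathcal O(-1)$. Since $H^1(\mathbb{CP}^1,\mathcal O(-1))=0$, the frames can be modified so that they agree up to $O(y^2)$.

Average the frames with a partition of unity that depends only on $[z:w]$ and has one member equal to 1 near $P$. Then normalize the determinant. The resulting frame is holomorphic in a cone around the worldsheet. Derivatives of the partition of unity are $O(|x|^{-1})$, so this frame has $\gamma=O(|x|^{-3})$.

In this frame $L$ is spanned by $f_1+\sum_jB_j(w)f_j$, with $B_j$ holomorphic and $O(1/w)$ at large $w$. For small $\epsilon$, replace

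$$f_1\ \longrightarrow\ f_1+\chi(|z|/\epsilon|w|)\sum_{j\ge2}B_j(w)f_j.$$

This adds terms $O(|x|^{-2})$ to the entries $\gamma_{j1}$ only, and gives (5.1). Every term is built from holomorphic functions and smooth functions of $[z:w]$, so Cauchy's estimates give the bounds on derivatives.

## Appendix B: The Dirichlet problem

**Gradient bound.** We use a rescaling argument of the kind introduced in [14]. Suppose that solutions $s_n$ of (5.6), with parameters $R_n$ and $t_n$, have $M_n=\max|D^Ks_n|\to\infty$. Magnify lengths by $M_n$ about a point where the maximum is attained.

The fields $A^K,Q^K$ have uniformly bounded derivatives in the gauges used above. By (5.7) and (5.10), the rescaled $s_n$ are bounded in $C^1$ and have bounded Laplacian. The $W^{2,p}$ estimates, up to the boundary, give a subsequence converging in $C^1_{\rm loc}$. The limit $s$ is bounded and has $|ds(0)|=1$. It is defined either on $\mathbb C^2$, or on a half-space with $s=0$ on the boundary.

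The background and the scalar terms disappear in this limit. Each of $h=e^{2s_l}$ and $h=e^{2s_r}$ therefore satisfies $\sum_{i=z,w}\bar\partial_i(h^{-1}\partial_ih)=0$. Consequently, as Hermitian matrices,

$$\tfrac14\Delta h=\sum_i(\partial_ih)^\dagger h^{-1}\partial_ih\ge0,\qquad\tfrac14\Delta h^{-1}=\sum_i(\partial_ih^{-1})\,h\,(\partial_ih^{-1})^\dagger\ge0.$$

On a half-space, the maximum principle for bounded subharmonic functions gives $h\le1$ and $h^{-1}\le1$. So $h=1$.

On $\mathbb C^2$, a bounded subharmonic function converges to its supremum in the mean over large balls. Applying this to $v^\dagger hv$ for every vector $v$ shows that $h$ converges in the mean to a constant matrix $h_\infty$, with $h\le h_\infty$. Then $h^{-1}$ converges in the mean to $h_\infty^{-1}$, so $h^{-1}\le h_\infty^{-1}$. Hence $h=h_\infty$.

In both cases $s$ is constant, contradicting $|ds(0)|=1$. So $|D^Ks|$ is bounded uniformly in $R$ and $t$.

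**Existence.** Divide (5.10) by its prefactor and invert the Dirichlet Laplacian $D^K_\mu D^K_\mu$. This writes (5.6) as $s=T_t(s)$, where $T_t$ is a continuous family of compact maps on the $C^1$ fields that vanish on the boundary. All fixed points lie in a bounded set, by (5.7) and the gradient bound.

At $t=0$ the only fixed point is $s=0$, by (5.7). It is nondegenerate, because the operator in (5.4) is positive with Dirichlet conditions. The Leray–Schauder degree is therefore $\pm1$ for every $t$, and (5.6) has a solution. It is smooth by elliptic regularity.
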